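\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\dfGC}{\mathsf{dfGC}}
\newcommand{\Hg}{\mathsf{Hg}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cf}[1]{\langle #1\rangle}

\title{A Short Proof of the Classification of\\ Stable Formality Quasi-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

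\begin{document}
\maketitle

\begin{abstract}
Dolgushev's theorem says that the homotopy classes of stable formality quasi-isomorphisms for Hochschild cochains form a torsor over $\exp(H^0(\dfGC))$, where $\dfGC$ is the full directed graph complex. We give a short, self-contained proof. Transitivity and freeness both follow from one linear statement, whose main ingredient is an explicit homotopy that contracts a bivalent vertex carrying a hair. The proof also covers graphs with isolated vertices, which the original argument overlooks.
\end{abstract}

\noindent{\small {\bf Keywords:} formality morphisms, graph complexes, Maurer--Cartan elements.}

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{K} provides an $L_\infty$ quasi-isomorphism from polyvector fields on an affine space to the Hochschild cochains of its algebra of functions. This morphism is a sum over graphs whose coefficients do not depend on the dimension, and there are many others of the same kind. Dolgushev \cite{D} called them \emph{stable formality quasi-isomorphisms} (SFQs) and classified them: the group $\exp(H^0(\dfGC))$ acts simply transitively on their homotopy classes. Since $H^0(\dfGC)\cong\mathfrak{grt}_1$ \cite{W,DR}, these classes form a torsor over the Grothendieck--Teichm\"uller group $\mathsf{GRT}_1$. The purpose of this paper is to give a simpler proof of the classification (Theorem \ref{thm:main}).

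The proof in \cite{D} consists of separate inductions for transitivity and for freeness. They use a Koszul-type identity for ``hedgehog'' graphs, the removal of univalent sinks (``pikes'') from graph cocycles \cite{DR}, and differential equations in filtered Lie algebras. Willwacher \cite{Wst} treated the underlying linear problem by computing the stable cohomology of polyvector fields. The shortest earlier proof that we know is due to Andersson and Merkulov \cite{AM}, who allow loops and work with wheeled props. They pass from the deformation complex of a formality map to the derivations of a wheeled prop, identify these with a graph complex, and invoke the main theorem of \cite{W}. In each of these works the comparison goes through graphs from which univalent vertices have been eliminated. To return to $\dfGC$, one has to eliminate them there as well.

We do not eliminate univalent vertices on either side. The proof has three steps.
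\begin{itemize}
\item We let \emph{all} degree zero graphs of positive weight act, and not just the cocycles and the homotopies. The theorem becomes the computation of one orbit and one stabilizer, and both are controlled by Proposition \ref{prop:key}.
\item The Hochschild--Kostant--Rosenberg argument reduces this proposition to a statement about graphs with hairs. After a change of variables, $\dfGC$ is the subcomplex of hairless graphs.
\item One homotopy (Lemma \ref{lem:h}) disposes of all hairs except those that sit alone on an isolated vertex.
\end{itemize}
The remaining hairs contribute classes indexed by $H^{-2}(\dfGC), H^{-4}(\dfGC),\dots$, and these groups vanish by a theorem of Willwacher \cite{W,DR}. These classes are missed in \cite{D}, where one intermediate claim fails for graphs with isolated vertices (Remark \ref{rem:gap}). We include a direct proof of the vanishing. Beyond the definitions, the paper then uses only standard homological algebra.

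The new ingredient is the direct comparison given by Lemma \ref{lem:h}. Its homotopy is a graphical form of Cartan's formula for linear vector fields, and a relative of the usual arguments that remove bivalent vertices \cite{W}. The successive approximations in Section \ref{sec:action} are standard, in the manner of Goldman and Millson \cite{GM}. The reduction to graphs with hairs is in \cite{K,D,AM}, and the answer \eqref{eq:answer} is the analogue for our complex of the result of \cite{Wst}. The sources of Appendix \ref{app:van} are given there.

Section \ref{sec:prelim} fixes notation and states the theorem. Section \ref{sec:action} deduces it from Proposition \ref{prop:key}, which is proved in Section \ref{sec:hg}. The two appendices prove the two previously known facts that we need.

\section{Preliminaries}\label{sec:prelim}

The ground field $\K$ has characteristic zero. We write the definitions of \cite{D} in polynomial notation. Throughout, $n$ is the number of black vertices of a graph, $k$ the number of white vertices, and $\ell$ the number of edges.

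\subsection{The full directed graph complex}

For a finite set $S$, let $A(S)$ be the exterior algebra on odd generators $e_{ij}$, where $i\ne j$ lie in $S$. A monomial is a directed graph without loops on the set $S$ of (black) vertices. An element $\gamma$ of $\dfGC$ is a family $\gamma_S\in A(S)$, indexed by non-empty finite sets and compatible with bijections. A graph has degree $2n-2-\ell$.

For $\emptyset\neq T\subset S$, define $\gamma_{S/T}\in A(S)$ as follows. Evaluate $\gamma$ on the set obtained by collapsing $T$ to a point $*$, and replace every occurrence of the index $*$ by a sum over $T$. For instance, $e_{*j}\mapsto\sum_{t\in T}e_{tj}$. The Lie bracket of $\dfGC$ is the graded commutator of the product $(\gamma\bullet\gamma')_S=\sum_T\gamma_{S/T}\,\gamma'_T$.

Put $u_{ij}=e_{ij}+e_{ji}$, and let $u\in\dfGC$ be the corresponding element with two vertices. The differential is $\pa=[u,\cdot\,]$, that is,
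\begin{equation}\label{eq:pa}
(\pa\gamma)_S=\sum_{\{i,j\}\subset S}u_{ij}\,\big(\gamma_{S\sm i}+\gamma_{S\sm j}-\gamma_{S/ij}\big),
\end{equation}
where the sum is over two-element subsets. The one-vertex graph $v$ satisfies $\pa v=u$. We write $Z^0$ and $B^0$ for the cocycles and the coboundaries of degree zero.

\subsection{Graphs with white vertices}

Adjoin to $A(S)$ odd generators $\theta_{ia}$, for $i\in S$ and $1\le a\le k$. The generator $\theta_{ia}$ is an edge from $i$ to the $a$-th white vertex. Let $\mo$ be the product, over $n\ge1$ and $k\ge0$, of the spaces of families of such polynomials. Here a graph has degree $2n+k-1-\ell$. Let $\mu$ be the graph with two white vertices and nothing else; it has degree $1$. Put
\[
\g=\dfGC\oplus\mo .
\]
For $\gamma\in\dfGC$ and for $f,g\in\K\mu\oplus\mo$ with $k$ and $k'$ white vertices, set $\gamma\bullet f=0$ and
\begin{equation}\label{eq:bul}
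\begin{aligned}
(f\bullet\gamma)_S&=(-1)^{|\gamma|(k+1)}\sum_T f_{S/T}\,\gamma_T,\\
(f\bullet g)_S&=\sum_{S=I\sqcup J}\ \sum_{a=1}^k(-1)^{(|g|+1)(k+1)+a-1+(k-a)k'}\,f_I\circ_a g_J .
\end{aligned}
\end{equation}
The operation $\circ_a$ substitutes $g_J$ for the $a$-th white vertex of $f_I$. The edges that ended there are reattached to vertices of $g_J$ in all ways, and the edges of $g_J$ are written last. With the commutator of $\bullet$, the space $\K\mu\oplus\g$ is a Lie subalgebra of the convolution algebra $\mathrm{Conv}(\mathfrak{oc}^\vee,\mathsf{KGra})$ of \cite{D}. The projection $\pr$ onto $\dfGC$ is a Lie algebra homomorphism.

The \emph{weight} of a graph is $n-1$ in $\dfGC$ and $n$ in $\K\mu\oplus\mo$. It is additive under the bracket. Let $\cF_p\subset\g$ consist of the series with all terms of weight $\ge p$. This filtration is complete, and the weight zero part of $\g$ is $\K v$. In particular $Z^0\subset\cF_1$. Also $\mo^0\subset\cF_2$, because a degree zero graph with one black vertex would need $k+1$ edges.

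Thus $\cG=\exp(\cF_1\cap\g^0)$ is a pro-unipotent group. It acts on Maurer--Cartan (MC) elements by $\exp(\xi)\,\alpha:=\exp(\ad_\xi)\,\alpha$. It is the semidirect product of $\exp(\cF_1\cap\dfGC^0)$ and the normal subgroup $\cH=\exp(\mo^0)=\ker(\pr)$.

\subsection{SFQs and the main theorem}

Let $U=\sum_{k\ge0}\frac1{k!}\theta_{11}\theta_{12}\cdots\theta_{1k}\in\mo^1$. This series, with one black vertex, represents the Hochschild--Kostant--Rosenberg map.

\begin{defi}[{\cite[Section 5.1]{D}}]
An SFQ is an element $\alpha\in\mu+u+U+(\cF_2\cap\mo^1)$ with $[\alpha,\alpha]=0$. Two SFQs are \emph{homotopic} if they lie in the same $\cH$-orbit.
\end{defi}

The group $\cH$ preserves the set of SFQs because $\mo^0\subset\cF_2$. So does $\exp(Z^0)$, since $\gamma\in Z^0$ commutes with $\mu$ and $u$, and $[\gamma,\mo]\subset\cF_2\cap\mo$. As $\cH$ is normal, $\exp(Z^0)$ acts on homotopy classes.

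\begin{thm}[{\cite[Theorem 6.8]{D}}]\label{thm:main}
This action factors through $\exp(H^0(\dfGC))=\exp(Z^0)/\exp(B^0)$, and the resulting action on the set of homotopy classes of SFQs is simply transitive.
\end{thm}

As in \cite{D}, the existence of an SFQ is a separate matter, which we do not use. It is proved in \cite{K} over $\mathbb R$ and in \cite{DQ} over $\mathbb Q$, hence over every $\K$.

\section{The action is transitive and free}\label{sec:action}

Fix an SFQ $\alpha$. The operator $d=[\alpha,\cdot\,]$ is a differential on $\g$ that preserves the filtration. We deduce the theorem from the following statement, which is proved in Section \ref{sec:hg}.

\begin{prop}\label{prop:key}
Let $z\in\cF_p\cap\g^j$, where either $j=0$ and $p\ge1$, or $j=1$ and $p\ge2$. If $dz\in\cF_{p+2}$, then there is $\xi\in\cF_{p-1}\cap\g^{j-1}$ with $z-d\xi\in\cF_{p+1}$.
\end{prop}

\subsection{Transitivity}

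Let $\beta$ be any MC element with $z=\beta-\alpha\in\cF_p$ for some $p\ge2$. Then $dz=-\frac12[z,z]\in\cF_{2p}\subset\cF_{p+2}$, so Proposition \ref{prop:key} provides $\xi\in\cF_{p-1}\cap\g^0$. We have $d\xi\in\cF_p$ and $[\xi,\cF_p]\subset\cF_{p+1}$. Therefore
\[
\exp(\xi)\,\beta\equiv\beta-d\xi\equiv\alpha \mod\cF_{p+1}.
\]
We repeat this step and take the convergent product of the elements $\exp(\xi)$. It follows that every MC element in $\alpha+\cF_2$ lies in the orbit $\cG\alpha$.

In particular, every SFQ has the form $\beta=\exp(\eta)\exp(\gamma)\,\alpha$ with $\eta\in\mo^0$ and $\gamma\in\cF_1\cap\dfGC^0$. Applying $\pr$ gives $\exp(\ad_\gamma)u=u$. The operator $(\exp(\ad_\gamma)-1)/\ad_\gamma$ is invertible, so $[\gamma,u]=0$. Thus $\gamma\in Z^0$, and $\beta$ is homotopic to $\exp(\gamma)\,\alpha$.

\subsection{Freeness}

By the same invertibility, $\exp(\xi)\in\cG$ fixes $\alpha$ if and only if $d\xi=0$. Repeated use of Proposition \ref{prop:key} with $j=0$ shows that every such $\xi$ is $d$-exact. Since $\g^{-1}\subset\cF_1$, the stabilizer of $\alpha$ is exactly $\exp(d\g^{-1})$. Its image under $\pr$ is $\exp(B^0)$, because $\pr\circ d=\pa\circ\pr$.

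Let $\gamma\in Z^0$. The SFQ $\exp(\gamma)\,\alpha$ is homotopic to $\alpha$ if and only if the coset $\cH\exp(\gamma)$ meets the stabilizer. As $\cH=\ker(\pr)$, this happens if and only if $\gamma\in B^0$. Since $\alpha$ was arbitrary, the action factors through $\exp(H^0(\dfGC))$ and is free. This proves Theorem \ref{thm:main}, given Proposition \ref{prop:key}.

\section{Hedgehogs and the proof of Proposition \ref{prop:key}}\label{sec:hg}

Decompose $d=d_0+d_1+\cdots$, where $d_i$ raises the weight by $i$. Then $d_0=[\mu,\cdot\,]$ and $d_1=[u+U,\cdot\,]$ do not depend on $\alpha$. We compute the cohomology of $d_1$ on $H(\g,d_0)$.

\subsection{Reduction to hedgehogs}

Define $\Hg$ like $\dfGC$, but with $A(S)$ replaced by $A(S)[[x_i: i\in S]]$, where the $x_i$ are even. A factor $x_i$ is called a \emph{hair} at $i$. Hairs do not count as edges and do not affect the degree, so $\dfGC\subset\Hg$. In $\phi_{S/T}$ we also substitute $x_*\mapsto\sum_{t\in T}x_t$. Write $D_i$ for the derivative with respect to $x_i$.

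Let $\pi\colon\mo\to\Hg$ be the map of degree $-1$ that kills every graph with a white vertex of valence $\neq1$ and satisfies
\[
\pi(\Gamma\,\theta_{i_11}\cdots\theta_{i_kk})=\Gamma\,x_{i_1}\cdots x_{i_k},\qquad \Gamma\in A(S).
\]
The operator $d_0$ vanishes on $\dfGC$. On $\mo$ it is the Hochschild differential, up to the sign $(-1)^{|f|}$. By Lemma \ref{lem:hkr}, $\pi$ induces an isomorphism $H(\mo,d_0)\cong\Hg$, and each class has a representative $f$ whose white vertices are all univalent.

For such an $f$, with $\phi=\pi f$, we have
\begin{equation}\label{eq:d1}
(\pi d_1f)_S=-\sum_{\{i,j\}}u_{ij}\,\phi_{S/ij}+\sum_{i\ne j}\big(e_{ij}+e_{ji}D_j\big)\exp(x_i)\,\phi_{S\sm i}.
\end{equation}
Indeed, the first sum comes from $f\bullet u$. In $U\bullet f$, let $i$ be the black vertex of $U$. The reattached edge must end at a black vertex $j$ of $f$, since otherwise it creates a bivalent white vertex. The other edges of $U$ give $D_i\exp(x_i)=\exp(x_i)$. In $f\bullet U$, for the same reason, a hair at $j$ becomes an edge to $i$. The signs \eqref{eq:bul} are absorbed by reordering the edges so that the new black edge comes first and the white vertices appear in order. Similarly, for $\gamma\in\dfGC$,
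\[
d_1\gamma=\pa\gamma+U\bullet\gamma,\qquad \pi(U\bullet\gamma)_S=(-1)^{|\gamma|}\exp\Big(\sum_{i\in S}x_i\Big)\gamma_S .
\]

Now change variables by $\phi_S=\exp(\sum_{i\in S}x_i)\,\psi_S$. This replaces $D_j$ by $1+D_j$, so \eqref{eq:d1} becomes the differential
\[
\delta=\pa+c,\qquad (c\psi)_S=\sum_{i\ne j}e_{ji}\,D_j\psi_{S\sm i},
\]
where $\pa$ is given by \eqref{eq:pa}. On $H(\g,d_0)\cong\dfGC\oplus\Hg$ we obtain
\[
d_1(\gamma,\psi)=\big(\pa\gamma,\ (-1)^{|\gamma|}\gamma+\delta\psi\big).
\]
This is the cone of the inclusion $\dfGC\subset\Hg$. Hence
\begin{equation}\label{eq:cone}
H^j\big(H(\g,d_0),d_1\big)\cong H^{j-1}(\Hg/\dfGC,\delta).
\end{equation}
Weight $p$ on the left corresponds to $p$ vertices on the right.

\subsection{The homotopy}

Write $S^+=S\sqcup\{0\}$. Expand $\psi_{S^+}$ in the variables that involve the index $0$, placing them on the left. Denote the coefficient of a monomial $m$ in these variables by $\cf m\psi_{S^+}$. Define
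\[
(h\psi)_S=\sum_{t\in S}x_t\,\cf{e_{t0}x_0}\psi_{S^+}.
\]
Call a vertex \emph{passing} if it has one incoming edge, one hair, and nothing else. The operator $h$ contracts the edge at a passing vertex and keeps the hair.

Call a hair \emph{lone} if its vertex has no edges and no other hairs. Let $B$ multiply a graph by the number of its hairs that are not lone. Let $N$ delete the hair at a passing vertex, summed over all passing vertices.

\begin{lem}\label{lem:h}
We have $h\delta+\delta h=N-B$.
\end{lem}

\begin{proof}
Apply $h$ to \eqref{eq:pa}. The pairs $\{i,j\}\subset S$ contribute $-(\pa h\psi)_S$. This is because $\cf{e_{t0}x_0}$ anticommutes with $u_{ij}$, and the substitution for $*$ treats $e_{*0}$ and $x_*$ alike. A pair $\{j,0\}$ contributes only through the summand $e_{j0}$ of $u_{j0}$, and gives
\[
x_j\,\cf{x_0}\big(\psi_S+\psi_{S^+\sm j}-\psi_{S^+/j0}\big)
= x_j\,\cf{x_0}\psi_{S^+\sm j}-x_jD_j\psi_S .
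\]
The first term on the right is the part of $\psi_S$ in which $j$ carries a lone hair. The operator $x_jD_j$ counts all the hairs at $j$. Summing over $j$ gives $h\pa+\pa h=-B$.

In $(c\psi)_{S^+}$, the terms with $i=0$ contain no $x_0$, and those with $j=0$ contain $e_{0i}$. Both are killed by $h$. The other terms give
\[
(hc\psi+ch\psi)_S=\sum_{i\ne j}\ \sum_{t\ne i}e_{ji}\,(D_jx_t-x_tD_j)\,\cf{e_{t0}x_0}\psi_{S^+\sm i}
=\sum_{i\ne j}e_{ji}\,\cf{e_{j0}x_0}\psi_{S^+\sm i}.
\]
After renaming $0$ as $i$, the last sum is $(N\psi)_S$.
\end{proof}

\subsection{Conclusion of the proof}

Adjoin the empty graph $1$ to $\Hg$. Disjoint union, $(\phi\psi)_S=\sum_{S=I\sqcup J}\phi_I\psi_J$, makes $\K\oplus\Hg$ a graded commutative algebra for the grading $2n-\ell$. The defining formulas show that $\delta$ is a derivation. Let $x$ be the graph with one vertex and one hair. Then $\pa x=0$ and $cx=u=\delta v$, so $\epsilon=x-v$ is a cocycle.

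Let $\Hg'\subset\Hg$ consist of the series of graphs all of whose hairs are lone. Then
\[
\K\oplus\Hg'=(\K\oplus\dfGC)[[x]]=(\K\oplus\dfGC)[[\epsilon]],
\]
so $\Hg'$ is a subcomplex. It is killed by $h$, $B$ and $N$.

On $\Hg/\Hg'$ the operator $B$ is invertible. It preserves the number of vertices that carry hairs, whereas $N$ lowers this number. So $B^{-1}N$ is nilpotent for each $n$, and $N-B$ is invertible. By Lemma \ref{lem:h} it is also null-homotopic. Hence $\Hg/\Hg'$ is acyclic, and
\begin{equation}\label{eq:answer}
H(\Hg/\dfGC)\cong\prod_{m\ge1}\epsilon^m\big(\K\oplus H(\dfGC)\big).
\end{equation}
Here $\epsilon^m$ has degree $2m-2$, and $\epsilon^m\gamma$ has degree $2m+|\gamma|$. By Theorem \ref{thm:van}, $H(\dfGC)$ lives in degrees $\ge-1$. So the part of \eqref{eq:answer} of degree $\le0$ is spanned by $\epsilon$, which has one vertex. Thus \eqref{eq:cone} vanishes for $j=0$, and it vanishes for $j=1$ in weights $\ge2$.

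Let $z=z_p+z_{p+1}+\cdots$ be as in Proposition \ref{prop:key}, decomposed by weight. The hypothesis says that $d_0z_p=0$ and $d_1z_p=-d_0z_{p+1}$. So $z_p$ defines a class in \eqref{eq:cone}, and this class is zero. Therefore $z_p=d_1\xi_{p-1}+d_0\xi_p$, with $d_0\xi_{p-1}=0$, for elements of the indicated weights. The element $\xi=\xi_{p-1}+\xi_p$ has the required property. This proves Proposition \ref{prop:key}. \qed

\begin{remark}\label{rem:gap}
The classes $\epsilon^m\gamma$ do not appear in \cite{D}. Claim 7.5 there concerns two SFQs that agree on graphs with fewer than $n$ black vertices. It asserts that the component of their difference with $n$ black and no white vertices is a $\pa$-cocycle, provided it has no pikes. The proof does not account for the pike that is created when a new edge ends at an isolated vertex, and the claim fails in that situation.

For an example, let $K=\prod_{1\le i<j\le6}u_{ij}\in\dfGC^{-5}$. Then $\pa K$ has no univalent vertices. It is non-zero: split one vertex, dividing its five edges as $2+3$, and note that only the new edge can be contracted to give back $K$. Choose a $d_0$-cocycle $\xi\in\mo^0$ of weight $8$ that corresponds to $\psi=\epsilon^2K$. Then $\exp(\xi)\alpha-\alpha\in\cF_9$. Its component with nine black and no white vertices is $-v^2\,\pa K$. This has no pikes, but its differential is $-2vu\,\pa K\neq0$. The main theorem of \cite{D} is unaffected, as we have just seen.
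\end{remark}

\appendix

\section{The Hochschild differential on graphs}\label{app:hkr}

The Hochschild differential is the alternating sum of $k+2$ cofaces. The outer two add an isolated white vertex on the left or on the right. The others split a white vertex into two consecutive ones and distribute its half-edges in all ways. The following form of the Hochschild--Kostant--Rosenberg theorem is well known \cite{K,D}. It applies both to $\mo$ and to the graphs of Appendix \ref{app:van}.

\begin{lem}\label{lem:hkr}
Every cohomology class has a unique representative in which all white vertices are univalent and which is antisymmetric in their labels. It is obtained from any cocycle in the class by discarding the graphs with a non-univalent white vertex and antisymmetrizing.
\end{lem}

\begin{proof}
Fix the black vertices and the number $r$ of half-edges at white vertices. Let $V_r$ be spanned by the graphs in which these half-edges are numbered and left unattached. Let $C_r$ be the cosimplicial vector space whose basis in degree $k$ consists of the maps $\{1,\dots,r\}\to\{1,\dots,k\}$, with the cofaces just described. Our complex is $(V_r\otimes C_r)_{S_r}$.

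The normalized complex of $C_1$ is $\K$ in degree $1$, and $C_r$ is the degreewise $r$-th tensor power of $C_1$. By the Eilenberg--Zilber and K\"unneth theorems, $H(C_r)$ is one-dimensional and sits in degree $r$. Each bijection is a cocycle. Consider the functional that sends a bijection to its sign and all other maps to zero. It kills coboundaries, because a two-element fiber can be split in two orders, which have opposite signs. So $H(C_r)$ is spanned by the alternating sum of the bijections, and is detected by this functional. Finally, taking invariants or coinvariants of a finite group is exact.
\end{proof}

\section{Graph cohomology in degrees $\le-2$}\label{app:van}

\begin{thm}[{\cite[Theorem 1.1]{W}, \cite{DR}}]\label{thm:van}
We have $H^j(\dfGC)=0$ for $j\le-2$.
\end{thm}

The proof below adapts three known ideas to directed graphs. They are the computation of the cohomology of Kontsevich's graph operad \cite{Kmot,LV}, its comparison with hairy graphs \cite{AT}, and the one-hair retraction of Turchin and Willwacher \cite{TW}. The same route to a degree bound is recalled, for the odd graph complex, in \cite[Section 3]{NW}.

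In this appendix, graphs have degree $2n-\ell$. The complex $\K\oplus\dfGC$ is the completed symmetric algebra on its connected part. It therefore suffices to show that \emph{a connected cocycle $\gamma$ with $n$ vertices and $\ell\ge2n$ edges is exact}.

Let $\Gr(k)$ be spanned by families of graphs with white vertices $1,\dots,k$ and $n\geq0$ black vertices, such that every connected component contains a white vertex. We now allow all directed edges, including loops and edges that start at white vertices. Thus $\Gr(0)=\K$. We drop the vertex set from the notation and put
\[
\pa f=\sum_{\{i,j\}}u_{ij}\,(f_{\sm i}+f_{\sm j}-f_{/ij}).
\]
The sum is over pairs that contain a black vertex, and $f_{\sm i}=0$ if $i$ is white. A collapsed pair inherits the label of its white vertex, if it has one, and $e_{**}\mapsto e_{ii}+e_{jj}+u_{ij}$. This is the usual differential of a graph operad twisted by the bracket $u$; see \cite{W}.

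\medskip\noindent
{\bf Step 1: $H^j(\Gr(k))=0$ for $k\ge1$ and $j<1-k$.}
Let $q_0f$ be the part of $f$ in which the white vertex $k$ is isolated. For $1\le w<k$, let $q_wf=\cf{e_{wk}}f$, where we expand in the variables involving $k$. These maps take values in $\Gr(k-1)$. They commute with $\pa$ up to sign, since the pairs $\{i,k\}$ contribute nothing to them. Together they form a surjective chain map $q$ onto a sum of $k$ copies of $\Gr(k-1)$. The map $q_0$ has degree $0$, and the others have degree $1$.

Define $h'f\in\Gr(k)$ as follows. Evaluate $f$ with the vertex $k$ regarded as black and with a new last white vertex $0$. Then take the coefficient $\cf{e_{k0}}$ in the variables involving $0$. In $h'\pa f$:
\begin{itemize}
\item the pair $\{k,0\}$ contributes $q_0f-f$;
\item the other pairs containing $0$ contribute nothing;
\item a pair $\{k,w\}$, with $w<k$ white, contributes $u_{kw}(q_wf)_{/kw}$;
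\item the remaining pairs contribute $-\pa h'f$.
\end{itemize}
Hence a cocycle $f$ with $qf=0$ equals $-\pa h'f$. Since $q$ is surjective, it is injective on cohomology. The assertion follows by induction on $k$.

\medskip\noindent
{\bf Step 2: graphs with one univalent white vertex.}
The cofaces of Appendix \ref{app:hkr} commute with $\pa$. Indeed, an isolated white vertex contributes nothing to $\pa$, and splitting $w$ into $w',w''$ sends $u_{iw}$ to $u_{iw'}+u_{iw''}$. Let $T$ be the total complex of the $\Gr(k)$, $k\ge1$, with total degree $2n-\ell+k$. (The omitted term $\Gr(0)$ is a direct summand.) Both differentials preserve $\ell-n$. For fixed $\ell-n$ and fixed total degree, $n+k$ is fixed and $T$ is finite-dimensional, so both spectral sequences converge. By Step 1, $H^j(T)=0$ for $j\le0$.

Let $Y(k)\subset\Gr(k)$ consist of the antisymmetric elements whose white vertices are all univalent. This is a subcomplex, because $f_{\sm i}-f_{/iw}$ does not involve $w$ when $w$ is univalent in $f$. By Lemma \ref{lem:hkr}, the direct sum of the complexes $Y(k)$, shifted by $k$, is a quasi-isomorphic subcomplex of $T$. In particular,
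\[
H^j(Y(1))=0\qquad\text{for } j\le-1 .
\]

\medskip\noindent
{\bf Step 3: adding and removing the white vertex.}
Denote the white vertex in $Y(1)$ by $w$, and put $\tau=\sum_bu_{bw}$, summed over black vertices. For our cocycle $\gamma$,
\[
\pa(\tau\gamma)=-\tau\,\pa\gamma-\sum_{i\ne j}(u_{ij}u_{iw}+u_{iw}u_{ij})\,\gamma_{\sm i}=0 .
\]
The degree of $\tau\gamma$ is $2n-\ell-1\le-1$. By Step 2, $\tau\gamma=\pa f$ for some $f\in Y(1)$.

Let $o_b$ multiply a graph by the number of edges that start at $b$. For any $f\in Y(1)$, put $f^b=\cf{e_{bw}}f$ and
\[
\rho f=\sum_b(o_b-1)f^b .
\]
We claim that $\rho\pa=-\pa\rho$. There are three kinds of terms in $\rho\pa f$.
\begin{itemize}
\item The terms that split a black vertex match those of $-\pa\rho f$. This is because $(o_i-1)+(o_j-1)$ after the splitting equals $o_*-1$ before it.
\item The terms $u_{ij}f_{\sm i}$ with $j$ black match those of $-\pa\rho f$ up to the error $-\sum_{i\ne j}e_{ji}(f^j)_{\sm i}$. The error arises because the edge $e_{ji}$ raises $o_j$.
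\item A pair $\{i,w\}$ subdivides the edge at $w$ by the vertex $i$. Only the configuration $j\to i\to w$ survives $\rho$. It gives $+\sum_{i\ne j}e_{ji}(f^j)_{\sm i}$, which cancels the error.
\end{itemize}
Therefore
\[
(\ell-n)\gamma=\rho(\tau\gamma)=-\pa\rho f,\qquad\text{where }\ell-n\ge n>0 .
\]
Setting all loops equal to zero commutes with $\pa$, because $u_{ij}^2=0$. So $\gamma$ is exact in $\dfGC$, and Theorem \ref{thm:van} is proved. \qed

\end{document}
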